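\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ft}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[]{A Complete Semidefinite Hierarchy for Multiplicities and Gaps of the Zeros of the Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much the known correlations of the zeros of $\zeta(s)$, of all orders, imply about multiplicities and small gaps. We construct a sequence of finite semidefinite programs whose values converge to the best bounds that any argument can deduce from these correlations. This covers simple zeros, distinct zeros, the mean multiplicity, gaps between distinct zeros, and the multiplicities of the zeros of $\xi'(s)$. In each case the limit is attained by a sequence of real numbers having all the known correlations.
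\end{abstract}

\maketitle

\section{Introduction}

Chirre, Gon\c{c}alves and de Laat \cite{CGL} sharpened several consequences of Montgomery's pair correlation theorem by enlarging the class of test functions and optimizing with semidefinite programming. Other authors have gained by using higher correlations, or the geometry of consecutive zeros. In this paper we show that this process has an exact limit, and that semidefinite programming reaches it. The main device is to treat zeros of different multiplicities as different kinds of particles. Quantities such as the proportion of simple zeros, which are discontinuous in the positions of the zeros, then become linear objectives in a moment problem.

\subsection{Background}
Let $N(T)$ count the non-trivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$ with $0<\gamma\le T$, with multiplicity. Let $N_s(T)$ and $N_d(T)$ count the simple and the distinct ones. Writing $m_\rho$ for the multiplicity, and repeating zeros accordingly, put
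\[
N^*(T)=\sum_{0<\gamma\le T}m_\rho,\qquad
N(x,T)=\#\Big\{0<\gamma,\gamma'\le T:\ 0<\gamma'-\gamma\le\frac{2\pi x}{\log T}\Big\}.
\]
One expects that $N^*(T)\sim N(T)$, and that $N(x,T)\gg N(T)$ for every $x>0$. A proof of the Riemann Hypothesis (RH) has recently been announced (see \cite{AC,Liu}). We keep RH as an explicit assumption.

The information available about correlations is as follows. Let $0\le x_1\le x_2\le\cdots$ tend to infinity, let $\mu=\sum_j\delta_{x_j}$, and write
\[
\mu_y(f)=\sum_j f(x_j-y),\qquad \langle F\rangle_Y=\frac1Y\int_0^YF(y)\dd y.
\]
The joint moments of the linear statistics of the sine process are
\[
S(f_1,\dots,f_n)=\sum_{\sigma}\int_{\R^{\sigma}}\ \prod_{J\in\sigma}\prod_{i\in J}f_i(t_J)\,
\det\bigg[\frac{\sin\pi(t_J-t_{J'})}{\pi(t_J-t_{J'})}\bigg]_{J,J'\in\sigma}\dd t,
\]
where $\sigma$ runs over the set partitions of $\{1,\dots,n\}$. Fix $B>0$. A tuple $(f_1,\dots,f_n)$ of real Schwartz functions is a \emph{$B$-tuple} if each Fourier transform $\ft f_i(\xi)=\int f_i(x)e^{-2\pi ix\xi}\dd x$ is supported in some $[-b_i,b_i]$, with $b_1+\dots+b_n<2B$. We call the sequence \emph{$B$-admissible} if
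\begin{enumerate}
\item[(A1)] $\mu([y,y+1])\ll\log(y+2)$ for $y\ge0$;
\item[(A2)] $\langle\mu_y(f_1)\cdots\mu_y(f_n)\rangle_Y\to S(f_1,\dots,f_n)$ as $Y\to\infty$, for every $n$ and every $B$-tuple.
\end{enumerate}
The case $n=1$ gives $\mu([0,Y])\sim Y$. The theorem of Montgomery \cite{M}, Hejhal \cite{H}, and Rudnick and Sarnak \cite{RS} says that, under RH, the numbers $\frac{\gamma}{2\pi}\log\gamma$ form a $1$-admissible sequence. See \cite{LR} for the formulation with an average over $y$. Property (A1) follows from the Riemann--von Mangoldt formula.

Montgomery deduced from the case $n=2$ that two thirds of the zeros are simple. Cheer and Goldston \cite{CG} showed that optimizing his test function is not the end of the matter, because the gaps between consecutive zeros cannot all be placed at its roots. The paper \cite{CGL} obtained the constant $0.6792$, and Gon\c{c}alves, de Laat and Leijenhorst \cite{GLL} used higher correlations to bound higher multiplicities. Alp\"oge and Furman \cite{AF} removed RH from Montgomery's bound, and Knausg{\aa}rd \cite{K} refined their result using local configurations of zeros. In the other direction, Lagarias and Rodgers \cite{LR} showed that a sequence of half-integers can have all the known correlations.

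\section{Main Results}

We begin with simple zeros.

\begin{theorem}\label{thmsimple}
There is an explicit sequence of finite semidefinite programs, with optimal values $s_1\le s_2\le\cdots$ and limit $s_\infty$, such that the following hold.
\begin{enumerate}
\item[(i)] In every $1$-admissible sequence the simple terms have lower density at least $s_\infty$. In particular, assuming RH,
\[
N_s(T)\ge(s_\infty+o(1))N(T).
\]
\item[(ii)] There is a $1$-admissible sequence whose simple terms have density exactly $s_\infty$.
\end{enumerate}
\end{theorem}

So if some argument deduces a lower bound for the proportion of simple zeros from (A1) and (A2), then every smaller bound is proved by one of these programs.

Theorem \ref{thmsimple} is a case of a more general statement. Let $H(x)=(1-|x|)_+$. A \emph{cost} is a pair $(c,\varphi)$ of the following kind. The function $c:\N\to\R$ satisfies
\[
c(k+l)\le c(k)+c(l),\qquad c(k)\ll k^2,
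\]
and $\varphi$ is either $0$ or $\varphi_\la(x)=H(2x/\la)$ with $\la>0$ rational. If $m(x)$ is the multiplicity of $x$ in the sequence, put
\[
Q(Y)=\sum_{x\le Y}c(m(x))+\sum_{\substack{x,x'\le Y\\x\ne x'}}m(x)m(x')\,(\varphi*\varphi)(x-x'),
\]
where $x$ and $x'$ run over the distinct terms. The best possible bound for $Q$ is
\[
\kappa=\kappa(c,\varphi,B)=\inf\ \liminf_{Y\to\infty}\frac{Q(Y)}Y,
\]
the infimum being over all $B$-admissible sequences. In Section \ref{secprograms} we define, for positive integers $D$ and $d$, a finite semidefinite program with value $v(D,d)$.

\begin{theorem}\label{thmmain}
Fix $B>0$ and a cost $(c,\varphi)$. The values $v(D,d)$ are non-decreasing in $d$, and
\[
\kappa\le\lim_{d\to\infty}v(D,d)\le\kappa+\frac{C_1}{D},
\]
where $C_1$ depends only on $B$, $c$ and $\varphi$. Moreover, some $B$-admissible sequence satisfies $Q(Y)/Y\to\kappa$.
\end{theorem}

The choices $c(k)=1$ and $c(k)=-k^2$, with $\varphi=0$, give the next result.

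\begin{corollary}\label{cormult}
Assuming RH, we have
\[
N_d(T)\ge(\kappa(1,0,1)+o(1))N(T),\qquad N^*(T)\le(-\kappa(-k^2,0,1)+o(1))N(T).
\]
Both constants are limits of values of finite semidefinite programs, and each is attained by a $1$-admissible sequence.
\end{corollary}

For small gaps, let $\la_*$ be the infimum of the rational $\la$ for which $v(D,d)>C_1/D$ holds for some $D$ and $d$, with the cost $(0,\varphi_\la)$ and $B=1$.

\begin{corollary}\label{corgaps}
Assuming RH, we have $N(x,T)\gg N(T)$ for every $x>\la_*$. For every $x<\la_*$ there is a $1$-admissible sequence with only $o(Y)$ pairs $x_i<x_j\le Y$ such that $x_j-x_i\le x$.
\end{corollary}

No hypothesis on simplicity is made here. When multiple zeros are counted as gaps of length zero, the constant $1/2$ has been reached by Bondarenko and Heap \cite{BH}, with a positive proportion version by Durkan and Pearce-Crump \cite{DP}. By \cite{LR}, the known correlations cannot give a smaller constant. For gaps between distinct zeros the known constants are much larger; see \cite{BGMM}.

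These results fall short of the conjectures above, and they give no new numerical record. We have not solved the programs, and we prove no rate of convergence in $d$. The best bound for simple zeros that we know of in the literature is $0.7127$, due to Xu \cite{X}. Like the bound $19/27$ of \cite{CGG,BHB}, it uses mean values of $\zeta'(\rho)$, which are not among the data (A1) and (A2).

The proof adapts Lasserre's moment hierarchy \cite{La1,La2}. The closest convergence theorems are those of de Laat and Vallentin \cite{LV} for packing problems and of Cohn and Salmon \cite{CS} for sphere packing. Characterizing point processes by positivity conditions on their moments goes back to Lenard \cite{Le}; see also \cite{IKR}. What we add is the encoding of multiplicities, the use of (A2) to supply the growth condition that the moment problem requires, and the passage to a single extremal sequence.

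\subsection{Results for other L-functions}
Let $L(s,\pi)$ be a cuspidal $L$-function of degree $n$ over $\mathbb{Q}$. Under its Riemann Hypothesis and Hypothesis H of \cite{RS}, the known correlations are those with $B=1/n$. Theorem \ref{thmmain} holds for every $B$, so it identifies the limit of the method in every degree.

\subsection{Results for zeros of $\xi'(s)$}
Let $N_1(T)$ and $N_1^*(T)$ be the analogues of $N(T)$ and $N^*(T)$ for $\xi'(s)$. Assume RH. Then $\xi'$ has one simple zero between consecutive distinct zeros of $\xi$, and a zero of order $m-1$ at each zero of $\xi$ of order $m$. It has no others. Hence $N_1(T)\sim N(T)$, and $N_1^*(T)-N_1(T)$ is the sum of $(m_\rho-1)(m_\rho-2)$ over the distinct zeros up to height $T$. The function $c(k)=-(k-1)(k-2)$ satisfies $c(k)+c(l)-c(k+l)=2kl-2\ge0$, so it defines a cost.

\begin{corollary}
Assuming RH, with this $c$ we have
\[
N_1^*(T)\le(1-\kappa(c,0,1)+o(1))N_1(T).
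\]
The constant is a limit of values of finite semidefinite programs, and no smaller one follows from the $1$-admissibility of the zeros of $\zeta(s)$.
\end{corollary}

\section{Derivation of the optimization problems}\label{secprograms}

Let $W$ be the Banach space of continuous $f:\R\to\R$ with
\[
\|f\|=\sum_{j\in\mathbb{Z}}\ \max_{[j,j+1]}|f|<\infty.
\]
We have $\|fg\|\le\|f\|\|g\|$, translation acts continuously on $W$, and $S$ is a bounded multilinear form on $W$. Fix an even real Schwartz function $\theta$ such that $\ft\theta$ is positive on $(-1,1)$ and zero elsewhere. Let $\A$ be the smallest set, closed under products and rational linear combinations, that contains $H(ax+b)$ and $\theta(ax+b)$ for all rational $a>0$ and $b$. It is countable, and its elements decay faster than any power. It contains the set $\D$ of compactly supported continuous piecewise linear functions with rational nodes and values. Thus $\A$ is dense in $W$.

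\subsection{A bound for all moments}
Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[0,1]$ and $\ft\psi$ supported in $[-B,B]$. Put $\psi_n(x)=\psi(x/n)$ and $C=\exp\int_\R(e^{\psi}-1)$. Then $n$ copies of $\psi_n$ form a $B$-tuple, and $\psi_n\ge1$ on $[0,1]$. The determinants in $S$ are at most $1$, so the exponential formula gives
\begin{equation}\label{eqpoisson}
S(\psi_n,\dots,\psi_n)\le\sum_\sigma\prod_{J\in\sigma}\int_\R\psi_n^{|J|}
=n!\,[z^n]\exp\int_\R(e^{z\psi_n}-1)\le n!\,C^n\le(Cn)^n.
\end{equation}

\begin{lemma}\label{lemmoments}
Suppose that $\mu$ satisfies {\rm(A1)} and $\limsup_Y\langle\mu([y,y+1])^n\rangle_Y\le K^n$. Then every rapidly decreasing $f\in W$ satisfies
\[
\limsup_{Y\to\infty}\ \langle\mu_y(|f|)^n\rangle_Y\le(K\|f\|)^n.
\]
If $\mu$ is $B$-admissible, we may take $K=Cn$.
\end{lemma}

\begin{proof}
We have
\[
\mu_y(|f|)\le\sum_j\mu([y+j,y+j+1])\max_{[j,j+1]}|f|.
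\]
By (A1), the terms with $|j|>\sqrt Y$ contribute $o(1)$ uniformly for $0\le y\le Y$. For $|j|\le\sqrt Y$, replacing $y$ by $y+j$ changes $\langle\mu([y,y+1])^n\rangle_Y$ by $O(Y^{-1/2}\log^nY)$. Minkowski's inequality now gives the first claim. The second follows from $\mu([y,y+1])\le\mu_y(\psi_n)$, (A2) and \eqref{eqpoisson}.
\end{proof}

\subsection{The programs}
Fix $D$. We think of $\mu$ as $\nu_1+2\nu_2+\dots+D\nu_D$, where each $\nu_k$ is a sum of unit masses, called \emph{particles of type $k$}. Particles may coincide, whether or not they have the same type.

Let $V$ be the real span of $\A$. Let $R$ be the real symmetric algebra generated by symbols $X_k(f)$, for $1\le k\le D$, that are linear in $f\in V$. We \emph{evaluate} an element of $R$ on $(\nu_1,\dots,\nu_D)$ by sending $X_k(f)$ to $\int f\dd\nu_k$. Put
\[
X(f)=\sum_{k=1}^DkX_k(f),\qquad
X_k^{[r]}(f)=\sum_{\sigma}\prod_{J\in\sigma}(-1)^{|J|-1}(|J|-1)!\,X_k\big(f^{|J|}\big),
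\]
where $\sigma$ runs over the set partitions of $\{1,\dots,r\}$, and $X_k^{[0]}=1$. By M\"obius inversion, $X_k^{[r]}(f)$ evaluates to the sum of $f(t_1)\cdots f(t_r)$ over ordered $r$-tuples of different particles of type $k$. For rational $a$, let $\tau_a$ be the automorphism of $R$ that translates every $f$ by $a$. The objective is
\[
\Z=\sum_{k=1}^Dc(k)X_k(H)+X(\varphi)^2-\sum_{k=1}^Dk^2X_k(\varphi^2).
\]

Enumerate $\A$, and let $\A_d$ consist of its first $d$ elements. Let $R_d$ be the space of polynomials of degree at most $d$ in the $X_k(f)$ with $f\in\A_d$. We define $v(D,d)$ as the minimum of $L(\Z)$ over the linear functionals $L$ with $L(1)=1$ such that
\begin{enumerate}
\item[(P1)] $L\big(X_k^{[r]}(f^2)P^2\big)\ge0$ for $k\le D$, $0\le r\le d$, $f\in\A_d$ and $P\in R_d$;
\item[(P2)] $L(\tau_{1/j}P)=L(P)$ for $1\le j\le d$ and $P\in R_d$;
\item[(P3)] $L(X(f_1)\cdots X(f_n))=S(f_1,\dots,f_n)$ for $B$-tuples from $\A_d$ with $n\le d$;
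\item[(P4)] $|L(X_{k_1}(f_1)\cdots X_{k_n}(f_n))|\le(Cn)^n\|f_1\|\cdots\|f_n\|$ for the non-constant monomials in $\M_d$.
\end{enumerate}
Here $\M_1\subseteq\M_2\subseteq\cdots$ are finite sets of monomials with all $f_i\in\A$, whose union contains every such monomial. They are chosen so that the span of $\M_d$ contains $1$, $\Z$ and all the polynomials in (P1)--(P3). The functional $L$ is defined on this span.

Condition (P1) says that finitely many matrices, depending linearly on $L$, are positive semidefinite. The other conditions are linear. So this is a finite semidefinite program. Its feasible set is compact by (P4). It is non-empty, because we may let $L$ be the expectation when $\nu_1$ is the sine process and the other $\nu_k$ vanish. Raising $d$ adds constraints, so $v(D,d)$ is non-decreasing in $d$.

\subsection{Bounding $Q(Y)$}

\begin{lemma}\label{lemsound}
Every $B$-admissible sequence satisfies
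\[
\liminf_{Y\to\infty}\frac{Q(Y)}Y\ge v(D,d)-\frac{C_1}D.
\]
If $c$ is the indicator of $k=1$, $\varphi=0$ and $D=3$, the term $C_1/D$ may be omitted.
\end{lemma}

\begin{proof}
Replace each term of multiplicity $m\le D$ by one particle of type $m$, and each term of multiplicity $m>D$ by $m$ particles of type $1$. For $P\in R$, let $P(y)$ be its evaluation on these particles translated by $-y$, and put $L_Y(P)=\langle P(y)\rangle_Y$. Choose values of $Y$ along which $Q(Y)/Y$ tends to its lower limit.

Since $|X_k(f)(y)|\le\mu_y(|f|)$, Lemma \ref{lemmoments} and H\"older's inequality show that a subsequence of the $L_Y$ converges on the span of $\M_d$, to a functional $L$ satisfying (P4). Each $L_Y$ satisfies (P1). By (A1) we have $L_Y(\tau_aP-P)\ll_{a,P}Y^{-1}(\log Y)^{\deg P}$, which gives (P2). Condition (P3) is (A2). Hence $L(\Z)\ge v(D,d)$.

The last two terms of $\Z$ evaluate to the sum of $kl\,\varphi(t)\varphi(t')$ over ordered pairs of different particles, of types $k,l$ and at positions $t,t'$. We integrate over $y$, using $\int H=1$ and the evenness of $\varphi$. Apart from the two ends of the interval, only terms with $m(x)>D$ are counted differently in $Q(Y)$. Therefore
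\[
YL_Y(\Z)=Q(Y)+O\Big(\sum_{\substack{x\le Y\\m(x)>D}}m(x)^2\Big)+O_D(\log^2Y).
\]
By Lemma \ref{lemmoments}, the sum in the first error term is at most
\[
\frac1D\sum_{x\le Y}m(x)^3\le\frac1D\int_{-1}^Y\mu([y,y+1])^3\dd y\le\frac{(3C)^3+o(1)}D\,Y.
\]
This proves the first claim. For the second, split each multiplicity $m\ge4$ into particles of types $2$ and $3$ instead. The particles of type $1$ are then exactly the simple terms, and the first error term disappears.
\end{proof}

\section{Convergence of the hierarchy}

Put $\kappa_D=\lim_{d\to\infty}v(D,d)$, and choose an optimal functional at each level $d$. By (P4) and a diagonal argument, a subsequence converges pointwise to a linear functional $L$ on $R$. It satisfies (P1)--(P4) for every $d$, and $L(\Z)=\kappa_D$. We first show that $L$ comes from random particles, and then turn these into one sequence.

\subsection{From functionals to point processes}
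We use Nussbaum's theorem \cite{N} (see also \cite[Chapter 14]{S}) in the following form. Let $\ell$ be a linear functional on $\R[Z_1,\dots,Z_s]$ that is non-negative on squares. Suppose that $\ell(Z_i^{2n})\le(Kn)^{2n}$ for some $K$ and all $i$ and $n\ge1$. Then $\ell$ is integration against a unique positive measure on $\R^s$. The growth condition also shows that $e^{\varepsilon|z|}$ is integrable against this measure for some $\varepsilon>0$.

\begin{lemma}\label{lemprocess}
There are random locally finite sums of unit masses $\nu_1,\dots,\nu_D$ on $\R$ such that, for every $P\in R$, the evaluation of $P$ has expectation $L(P)$. For even $n$ and all $f\in W$ we have $\E\,\nu_k(f)^n\le(Cn\|f\|)^n$.
\end{lemma}

\begin{proof}
Choose a basis of $V$ inside $\A$. Then $R$ is a polynomial ring in countably many variables. By (P1) with $r=0$ and by (P4), Nussbaum's theorem applies to any finite set of them. By uniqueness the resulting measures are consistent. Kolmogorov's extension theorem therefore realizes the $X_k(f)$ as random variables with $\E P=L(P)$ for all $P\in R$.

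Let $q=X_k^{[r]}(f^2)$ with $f\in\A$. We claim that $q\ge0$ almost surely (compare \cite{La2}). Let $\omega$ be the joint law of the finitely many variables on which $q$ depends. The functional $P\mapsto L(qP)$ is non-negative on squares by (P1), and it satisfies the growth condition by the Cauchy--Schwarz inequality. So it is integration against a positive measure $\omega'$. The measures $q\omega$ and $\omega'$ have the same moments, and their Fourier transforms are analytic in a tube around the real space. Hence $q\omega=\omega'\ge0$, which is the claim.

For even $n$, condition (P4) says that $f\mapsto X_k(f)$ has norm at most $Cn$ as a map from $\A$ to the space $L^n$ of random variables. It therefore extends to a linear map on $W$ with the same bounds. By H\"older's inequality, $f\mapsto X_k^{[r]}(f^2)$ is continuous from $W$ to $L^1$. Thus
\begin{equation}\label{eqfactorial}
X_k^{[r]}(f^2)\ge0\quad\text{almost surely, for each }f\in W.
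\end{equation}

Taking $r=1$, we get $X_k(g)\ge0$ almost surely for each continuous $g\ge0$ of compact support. Since $\D$ is countable, almost surely $X_k$ is a positive $\mathbb{Q}$-linear functional on $\D$. Every continuous function of compact support can be squeezed between elements of $\D$ that are uniformly close and supported in a fixed interval. So this functional is integration against a positive Radon measure $\nu_k$. Majorizing $|f|$ by a sum of translates of a fixed element of $\D$ gives $\E\,\nu_k(|f|)\ll\|f\|$. By density, $\nu_k(f)=X_k(f)$ almost surely for each $f\in W$.

It remains to show that $\nu_k$ takes integer values. Let $I$ be a bounded open interval with rational endpoints, and put $U=\nu_k(I)$. In \eqref{eqfactorial}, let $f\ge0$ increase to the indicator of $I$ along a sequence. Every $\nu_k(f^{2j})$ tends to $U$, so almost surely
\[
U(U-1)\cdots(U-r+1)\ge0\quad\text{for all }r\ge1.
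\]
If $U$ were not an integer, the choice $r=\lfloor U\rfloor+2$ would give a negative product. So almost surely $\nu_k$ gives integer mass to every such interval, and hence it is a locally finite sum of unit masses.
\end{proof}

For a locally finite sum of unit masses $\nu$, with multiplicities $m(x)$, define the local cost
\[
q_y(\nu)=\sum_xc(m(x))H(x-y)+\sum_{x\ne x'}m(x)m(x')\varphi(x-y)\varphi(x'-y).
\]
There is a constant $A$, depending only on the cost, such that $q_y(\nu)$ depends only on the restriction of $\nu$ to $[y-A,y+A]$ and is $O(\nu([y-A,y+A])^2)$. For a sequence satisfying (A1),
\begin{equation}\label{eqlocal}
\langle q_y(\mu)\rangle_Y=Q(Y)/Y+o(1).
\end{equation}

\begin{lemma}\label{lemnu}
The random measure $\nu=\sum_kk\nu_k$ satisfies, for every real $y$,
\begin{align}
\E\,\nu_y(f_1)\cdots\nu_y(f_n)&=S(f_1,\dots,f_n)&&\text{for every $B$-tuple},\label{eqnu1}\\
\E\,\nu([y,y+1])^n&\le(Cn)^n&&\text{for every }n\ge1,\label{eqnu2}\\
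\E\,q_y(\nu)&\le\kappa_D.\label{eqnu3}
\end{align}
Here $\nu_y(f)=\int f(x-y)\dd\nu(x)$.
\end{lemma}

\begin{proof}
Both $S$ and the set of $B$-tuples are invariant under translation, so it is enough to prove \eqref{eqnu1} for $y=0$. For $B$-tuples from $\A$ it is (P3). In general, choose rational $b_i'>b_i$ with $\sum b_i'<2B$. Since $\ft\theta>0$ on $(-1,1)$, the function $f_i$ is the convolution of $\theta(b_i'x)$ with a real Schwartz function. Taking Riemann sums, we see that $f_i$ is a limit in $W$ of rational combinations of rational translates of $\theta(b_i'x)$. These form $B$-tuples from $\A$, and both sides of \eqref{eqnu1} are continuous on $W^n$.

Inequality \eqref{eqnu2} follows from \eqref{eqnu1} and \eqref{eqpoisson}.

For \eqref{eqnu3}, compare $q_y(\nu)$ with the evaluation of $\Z$ on the particles translated by $-y$. The first is obtained from the second by merging coincident particles. This does not increase the linear part, because $c$ is subadditive and $H\ge0$. It deletes non-negative terms from the quadratic part. So $q_y(\nu)$ is at most that evaluation. By (P2), the expectation of the latter is $L(\Z)=\kappa_D$ for rational $y$, and by continuity for all $y$.
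\end{proof}

\subsection{From point processes to a sequence}
The process $\nu$ need not be ergodic, so a single sample of it may fail to be admissible. We join independent samples instead.

\begin{lemma}\label{lemsequence}
For any positive integers $D_1,D_2,\dots$ there is a $B$-admissible sequence with
\[
\limsup_{Y\to\infty}\frac{Q(Y)}Y\le\limsup_{j\to\infty}\kappa_{D_j}.
\]
\end{lemma}

\begin{proof}
Let $\nu^{(j)}$ be independent random measures given by Lemma \ref{lemnu} with $D=D_j$. Put
\[
I_j=\Big[\frac{j(j-1)}2,\frac{j(j+1)}2\Big),
\]
and let $\mu$ be the measure on $[0,\infty)$ that agrees with $\nu^{(j)}$ on $I_j$. A unit interval meets at most two of the $I_j$, so \eqref{eqnu2} gives
\begin{equation}\label{eqmu}
\E\,\mu([y,y+1])^n\le(2Cn)^n.
\end{equation}
These counts therefore have uniformly exponential tails. By the Borel--Cantelli lemma, (A1) holds almost surely.

Let $Z(y)$ be any one of the following countably many statistics: $q_y(\mu)$, a power of $\mu([y,y+1])$, or a product $\mu_y(g_1)\cdots\mu_y(g_n)$ with $g_i\in\D$. Each depends only on $\mu$ in a bounded interval around $y$, and has bounded variance by \eqref{eqmu}. So $Z_j=\int_{I_j}Z(y)\dd y$ has variance $O(j^2)$, and for large $j$ it depends only on $\nu^{(j-1)}$, $\nu^{(j)}$ and $\nu^{(j+1)}$. We apply Kolmogorov's strong law in each residue class of $j$ modulo $3$. Since $\sum_jj^2/j^4<\infty$, almost surely
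\[
\sum_{j\le M}(Z_j-\E Z_j)=o(M^2).
\]
By (A1), an incomplete interval $I_{M+1}$ contributes $O(M(\log M)^{O(1)})$. Hence, almost surely and for all these statistics at once,
\begin{equation}\label{eqlln}
\langle Z\rangle_Y-\langle\E Z\rangle_Y\to0.
\end{equation}
Moreover, the $y\le Y$ within a bounded distance of an endpoint of some $I_j$ have measure $O(\sqrt Y)$. For the other $y\in I_j$, the expectation $\E Z(y)$ may be computed with $\nu^{(j)}$ in place of $\mu$.

Fix a sample for which (A1) and \eqref{eqlln} hold. The bound for $Q(Y)$ follows from \eqref{eqlocal} and \eqref{eqnu3}. To check (A2), let $(f_1,\dots,f_n)$ be a $B$-tuple, let $0<\varepsilon<1$, and choose $g_i\in\D$ with $\|f_i-g_i\|\le\varepsilon$. By \eqref{eqmu} and \eqref{eqlln}, Lemma \ref{lemmoments} applies with $K=2Cn$. So H\"older's inequality gives
\[
\limsup_{Y\to\infty}\Big|\Big\langle\prod_i\mu_y(f_i)-\prod_i\mu_y(g_i)\Big\rangle_Y\Big|\ll\varepsilon.
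\]
By \eqref{eqnu1} and \eqref{eqnu2}, uniformly in $j$ and $y$,
\[
\E\prod_i\nu^{(j)}_y(g_i)=S(f_1,\dots,f_n)+O(\varepsilon).
\]
The implied constants depend only on the tuple and on $B$. We combine these two estimates with \eqref{eqlln} and let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorems \ref{thmsimple} and \ref{thmmain}}
Lemma \ref{lemsound} gives $\kappa_D\le\kappa+C_1/D$. Lemma \ref{lemsequence} with $D_j=D$ gives $\kappa\le\kappa_D$. Applied with $D_j=j$, it then gives a $B$-admissible sequence with $\limsup Q(Y)/Y\le\kappa$. The lower limit is at least $\kappa$ by definition. This proves Theorem \ref{thmmain}.

For Theorem \ref{thmsimple}, take $B=1$ and $\varphi=0$, let $c$ be the indicator of $k=1$, and put $s_d=v(3,d)$. Part (i) is the second claim of Lemma \ref{lemsound}. Part (ii) follows from (i) and Lemma \ref{lemsequence} with $D_j=3$. \qed

\subsection{Proof of Corollary \ref{corgaps}}
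By Theorem \ref{thmmain}, the inequality $v(D,d)>C_1/D$ holds for some $D$ and $d$ exactly when $\kappa(0,\varphi_\la,1)>0$. The function $\varphi_\la*\varphi_\la$ is continuous, positive on $(-\la,\la)$, and zero elsewhere.

Let $x>\la_*$, and choose a rational $\la<x$ with $\kappa(0,\varphi_\la,1)>0$. Then there are $\gg N(T)$ pairs of distinct ordinates up to $T$ whose normalized values differ by less than $\la$. By Lemma \ref{lemmoments}, only $o(N(T))$ of these pairs involve an ordinate below $T/\log T$. For the others, the normalized difference is $(1+o(1))(\gamma'-\gamma)\log T/2\pi$. Hence $N(x,T)\gg N(T)$.

Let $x<\la_*$, and choose a rational $\la$ with $x<\la<\la_*$. Then $\kappa(0,\varphi_\la,1)=0$, so Theorem \ref{thmmain} gives a $1$-admissible sequence with $Q(Y)=o(Y)$. Since $\varphi_\la*\varphi_\la$ is bounded below by a positive constant on $[-x,x]$, this sequence has the stated property. \qed

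\begin{remark}
The two-sided bounds {\rm(P4)} on a spanning set make the dual programs strictly feasible, so there is no duality gap. Thus every bound below $v(D,d)$ is certified by an identity in $R$, built from weighted sums of squares and the linear constraints {\rm(P2)--(P4)}.
\end{remark}

\end{document}
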